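\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing elements]{Non-vanishing elements and the\\
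generalised Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group is non-vanishing if it is not a zero of any
irreducible complex character. Dolfi, Navarro, Pacifici, Sanus and Tiep
conjectured that non-vanishing elements of odd order lie in the generalised
Fitting subgroup. We prove this conjecture in a stronger form: every
non-vanishing element has $2$-power order modulo the generalised Fitting
subgroup. We also show that its $p$-part lies in the Fitting subgroup for
every prime $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of W.~Burnside, the rows of a character table that contain no
zero are those of the linear characters. The corresponding question for
columns is much harder. Following I.~M.~Isaacs, G.~Navarro and T.~R.~Wolf
\cite{INW}, call an element $x$ of a finite group $G$ \emph{non-vanishing} if
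$\chi(x)\ne0$ for all $\chi\in\Irr(G)$. They proved that if $G$ is solvable,
then such an element has $2$-power order modulo the Fitting subgroup $\bF(G)$.
(They also conjectured that it lies in $\bF(G)$. A proof of this has recently
been given by Q.~Yan and J.~Zhang \cite{YZ}.) For arbitrary $G$, the main
result is due to S.~Dolfi, G.~Navarro, E.~Pacifici, L.~Sanus and P.~H.~Tiep
\cite{DNPST}: a non-vanishing element of order prime to~$6$ lies in $\bF(G)$.
\medskip

The prime $3$ cannot be admitted here, since the $3$-cycles of $\fA_7$ are
non-vanishing. This suggests replacing $\bF(G)$ by the generalised Fitting
subgroup $\bF^*(G)$. The subject of this paper is the following conjecture
from \cite{DNPST}; see also the survey \cite{DPS}.

\begin{conjA}[Dolfi--Navarro--Pacifici--Sanus--Tiep]
 Every non-vanishing element of odd order of a finite group $G$ lies in
 $\bF^*(G)$.
\end{conjA}

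Our first main result proves this. It makes no assumption on the order of the
element, and so extends the theorem of Isaacs, Navarro and Wolf to all finite
groups.

\begin{thmB}
 Let $x$ be a non-vanishing element of a finite group $G$. Then the order of
 $x\bF^*(G)$ in $G/\bF^*(G)$ is a power of~$2$. In particular, Conjecture~A
 is true.
\end{thmB}

The prime $2$ is a true exception: a group of shape $2^{11}{:}M_{24}$ has
non-vanishing $2$-elements outside its generalised Fitting subgroup (see
\cite{DNPST,DPS}). Note also that Theorem~B is not a formal consequence of
Conjecture~A, because a character that is non-zero at $x$ may vanish at a
power of~$x$.
\medskip

We can locate the $p$-parts $x_p$ of $x$ more precisely. Let $\cE$ be the set
of integers $n\ge5$ such that some prime congruent to $2$ modulo $3$ divides
$3n+1$ to an odd power.

\begin{thmC}
 Let $x$ be a non-vanishing element of a finite group $G$.
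 \begin{enumerate}[\rm(1)]
  \item If $p\ge5$, then $x_p\in\bO_p(G)$.
  \item The element $x_3$ lies in the product of $\bF(G)$ and those components
   $L$ of $G$ for which $L/\bZ(L)\cong\fA_n$ with $n\in\cE$.
 \end{enumerate}
 In particular, if $G$ has no such component, then $x\bF(G)$ has $2$-power
 order.
\end{thmC}

Our starting point is the method by which G.~Malle, G.~Navarro and P.~H.~Tiep
\cite{MNT} reduce Wilde's conjecture on element orders to nearly simple groups.
They follow a single non-zero value $\chi(x)$ through Clifford theory to a
chief factor $S^t$, turn it by a trace formula for tensor products into a
non-zero value on a cyclic extension of one factor, and then use defect groups
to control $x_p$. We apply this to all irreducible characters in turn. It
shows that, for odd $p$, the element $x_p$ can induce a non-trivial inner
automorphism on $S^t$ only if $p=3$ and $S$ is alternating, and it limits the
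number of points that $x_3$ moves.

The remaining difficulty, which does not arise in \cite{DNPST}, is that these
alternating groups may act on a minimal normal subgroup $N$. In most cases we
find $\la\in\Irr(N)$ that is fixed by no conjugate of $x_3$. For the natural
actions of $\fA_n$ there need not be such a $\la$. There we use
representations of integers by quadratic forms to choose $\la$ so that its
stabiliser involves smaller alternating groups that do have characters of
$3$-defect zero, and we apply the trace formula a second time, inside the
inertia group. Our proofs depend on the classification of finite simple groups.
\medskip

Section~\ref{sec:red} contains the passage from $G$ to almost simple groups.
In Section~\ref{sec:alt} we study stabilisers of lines in modules for the
alternating groups and their covers. Minimal normal subgroups are treated in
Section~\ref{sec:min}, which ends with the proofs of Theorems~B and~C.

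\section{Reductions to almost simple groups}   \label{sec:red}

All groups are finite, and our notation for characters follows \cite{Is}. We
use that $\bF^*(G)$ consists of the elements that induce an inner automorphism
on every chief factor of $G$, and that it is the central product of $\bF(G)$
and the components of $G$ (see \cite[Ch.~X, \S13]{HB}). Clearly, a
non-vanishing element remains non-vanishing in every quotient. If $N\unlhd G$
and $\la\in\Irr(N)$, then the irreducible characters of $G$ over $\la$ are
induced from the inertia group $G_\la$. Therefore
\begin{equation}   \label{eq:cliff}
 \text{if $x$ is non-vanishing, then some $G$-conjugate of $x$ fixes $\la$.}
\end{equation}

Let $M=S_1\times\cdots\times S_t\unlhd G$, where the $S_i$ are non-abelian
simple groups, not necessarily isomorphic, and let $x\in G$. If the
$\langle x\rangle$-orbit of $S_i$ has length $l_i$, we write
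$h_i\in\Aut(S_i)$ for the automorphism $s\mapsto x^{l_i}sx^{-l_i}$, and we
regard $S_i$ as a subgroup of $\Aut(S_i)$. The trace formula in the next proof
is taken from the proof of \cite[Thm~2.2]{MNT}; it goes back to \cite{GI}.

\begin{lem}   \label{lem:trace}
 In this situation, let $\chi\in\Irr(G)$ with $\chi(x)\ne0$. Then $\chi_M$ has
 an irreducible constituent $\theta_1\times\cdots\times\theta_t$ with the
 following properties.
 \begin{enumerate}[\rm(a)]
  \item Each $\theta_i$ has an extension to $S_i\langle h_i\rangle$ that is
   non-zero at $h_i$.
  \item If $p$ is a prime and $x_p$ acts on $M$ as conjugation by
   $(u_1,\ldots,u_t)\in M$, then each $u_i$ lies in a defect group of the
   $p$-block of $\theta_i$.
 \end{enumerate}
\end{lem}

\begin{proof}
Some irreducible constituent $\psi$ of $\chi_{M\langle x\rangle}$ is non-zero
at $x$. Then $\psi$ is not induced from a proper subgroup containing $M$. As
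$M\langle x\rangle/M$ is cyclic, $\psi_M=\theta_1\times\cdots\times\theta_t$
is irreducible. So $\psi$ is afforded by $V=V_1\otimes\cdots\otimes V_t$,
where $V_i$ affords $\theta_i$.

Consider one orbit, say $S_1,\ldots,S_l$ with $xS_ix^{-1}=S_{i+1}$ and indices
modulo~$l$. As $\psi_M$ is $x$-invariant, there are linear isomorphisms
$a_i:V_i\to V_{i+1}$ with $a_i(sv)=(xsx^{-1})a_i(v)$ for $s\in S_i$ and
$v\in V_i$. Expanding in bases, we see that the operator
$$v_1\otimes\cdots\otimes v_l\mapsto
  a_l(v_l)\otimes a_1(v_1)\otimes\cdots\otimes a_{l-1}(v_{l-1})$$
has trace $\Tr(a_l\cdots a_1)$. By Schur's lemma, $x$ acts on $V$ as a scalar
multiple of the tensor product of these operators over all orbits. Hence
$\Tr(a_l\cdots a_1)\ne0$. Now $\theta_1$ is $h_1$-invariant, so $V_1$ extends
to $S_1\langle h_1\rangle$, and $h_1$ acts on it as a non-zero multiple of
$a_l\cdots a_1$. This proves~(a).

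In (b), each $l_i$ is prime to $p$, and $(h_i)_p=u_i^{l_i}$ generates
$\langle u_i\rangle$. Thus $S_i$ has index prime to $p$ in
$S_i\langle h_i\rangle$, and the blocks of $\theta_i$ and of its extension
have the same defect groups \cite[Thm~9.26]{Na}. By (a) and
\cite[Cor.~5.9]{Na}, one of these contains $(h_i)_p$.
\end{proof}

Let $c(m)$ be the number of $3$-core partitions of $m\ge0$, and let
$\cC=\{m\mid c(m)>0\}$. If $\omega\in\CC$ is a primitive cube root of unity,
then by \cite{GO}
\begin{equation}   \label{eq:cores}
 6c(m)=|\{\alpha\in\ZZ[\omega]\mid |\alpha|^2=3m+1\}|.
\end{equation}
So $\cE$ is the set of $n\ge5$ outside $\cC$. By \cite[Cor.~2]{GO}, which
completes work of Michler and Willems, a non-abelian simple group has a
character of $p$-defect zero for an odd prime $p$ unless $p=3$ and the group
is $Suz$, $Co_3$, or $\fA_n$ with $n\in\cE$.

For $n\in\cE$, let $w(n)$ be the least $w\ge1$ with $n-3w\in\cC$. This is the
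least weight of a $3$-block of $\fS_n$. The members of $\cE$ up to $50$ are
\begin{equation}   \label{eq:list}
 7,\,11,\,13,\,15,\,18,\,19,\,23,\,27,\,28,\,29,\,31,\,35,\,38,\,39,\,43,\,
 45,\,47,\,48.
\end{equation}
Among these, $w(n)=2$ for $n=18,31,38,48$, and $w(n)=1$ otherwise.

\begin{prop}   \label{prop:inner}
 Let $x\in G$ be non-vanishing and let $p$ be an odd prime. Suppose that $x_p$
 acts on a non-abelian chief factor $S_1\times\cdots\times S_t$ of $G$ as
 conjugation by $(u_1,\ldots,u_t)\ne1$. Then $p=3$, $S_i\cong\fA_n$ with
 $n\in\cE$, and each $u_i$ moves at most $3w(n)$ points.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that the chief factor is a minimal normal
subgroup $S^t$. Given $\theta\in\Irr(S)$, apply Lemma~\ref{lem:trace} to a
character of $G$ over $\theta\times\cdots\times\theta$. We find that every
$u_i$ is $\Aut(S)$-conjugate to an element of a defect group of the block of
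$\theta$. In particular, $S$ has no character of $p$-defect zero. So $p=3$ and
$S$ is one of the groups listed above. If $S=\fA_n$, take $\theta$ in a block
covered by a block of $\fS_n$ of weight $w(n)$. A Sylow $3$-subgroup of
$\fS_{3w(n)}$ is a defect group of this block, and the claim follows.

To exclude the sporadic groups we use \cite{Atl}. Fix $i$ with $u_i\ne1$. The
characters of $Suz$ of degrees $18954$ and $66825$ lie in $3$-blocks of defect
$1$ and $2$. The non-trivial elements of their defect groups belong to the
classes $3A$ and $3C$, respectively. These classes are not fused in
$\Aut(Suz)$, a contradiction. The character of $Co_3$ of degree $91125$ lies
in a block of defect~$1$, with defect group generated by an element of class
$3C$. So if $S=Co_3$, then $h_i\in\Aut(S)=S$ lies in one of the classes $3C$,
$6E$, $21A$. The character of degree $5544$ vanishes on all three, contrary to
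Lemma~\ref{lem:trace}(a).
\end{proof}

Outer automorphisms of odd order were already treated in \cite{DNPST}. We
include a proof of the statement that we need.

\begin{lem}   \label{lem:outer}
 Let $T$ be a non-abelian simple group and let $1\ne a\in\Out(T)$ have odd
 order. Then some $\theta\in\Irr(T)$ is fixed by no $\Out(T)$-conjugate
 of~$a$.
\end{lem}

\begin{proof}
We may assume that $a$ has prime order $p$. By \cite[Thm~C]{FS}, $a$ moves a
conjugacy class of $T$, and hence also an irreducible character. This suffices
if $\langle a\rangle\unlhd\Out(T)$.

Otherwise $\Out(T)$ is neither abelian nor a $2$-group, and
\cite[Thm~2.5.12]{GLS} gives the following. The group $T$ is of Lie type over
a field of order $r^f$, with $r$ prime, and it is untwisted or of type
${}^2A$, ${}^2D$ or ${}^2E_6$. The group $O$ of outer diagonal automorphisms
is cyclic or of order~$4$, so $a\notin O$. Also
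$\Out(T)/O=\Phi\times\Gamma$, where $\Phi$ is generated by the field
automorphism $\xi\mapsto\xi^r$ and has order $f$ or $2f$, and where
$|\Gamma|\le2$ except that $\Gamma\cong\fS_3$ in type $D_4$. Write
$aO=\varphi\tau$ with $\varphi\in\Phi$ and $\tau\in\Gamma$. The normal closure
of $aO$ is the elementary abelian group
$A=\langle\varphi\rangle\times\langle\tau\rangle$.

By Steinberg's theorem, the simple $T$-modules in characteristic $r$ are
labelled by the $r^f$-restricted highest weights that are trivial on the
centre of the simply connected version of $T$. All of them are $O$-invariant.
If $\varphi\ne1$, take the weight $(r-1)\rho$, where $\rho$ is the sum of the
fundamental weights. It is trivial on the centre, since $2\rho$ lies in the
root lattice and the centre has odd order when $r=2$. It is fixed by $\Gamma$,
while $\varphi$ sends it to $r^i(r-1)\rho$ for some $0<i<f$. If $\varphi=1$,
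then $\tau$ is a triality. Here take $\varpi_1$ if $r=2$ and $2\varpi_1$
otherwise, where $\varpi_1$ is the fundamental weight of an end node. In all
cases we obtain an irreducible Brauer character whose stabiliser $A_0$ in $A$
has index $p$ and contains no conjugate of~$aO$.

Its $p$ conjugates under $A$, extended by zero, are linearly independent. So
the space of $O$-invariant class functions on $T$ involves a linear character
of $A$ with kernel $A_0$. The $O$-orbit sums of $\Irr(T)$ form a basis of this
space that is permuted by $A$. Hence one of these sums has its stabiliser
inside $A_0$, and any of its constituents is as required.
\end{proof}

\section{The alternating groups}   \label{sec:alt}

Throughout this section $n\in\cE$ and $q$ is a prime. We denote by $D$ the
fully deleted permutation module for $\fA_n$ over $\FF_q$. It consists of the
functions $\{1,\ldots,n\}\to\FF_q$ with sum zero, modulo the constant functions
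with sum zero. It is self-dual and absolutely irreducible. For a field
$k\supseteq\FF_q$, we call $k\otimes D$ the \emph{natural module} for $\fA_n$
and for its covering groups.

\subsection{The natural module}

\begin{lem}   \label{lem:two}
 Every integer $m\ge5$ can be written as $m=a+b$ with
 $a,b\in\cC\smallsetminus\{4\}$. If $m$ is even, then $a$ and $b$ can be
 chosen even.
\end{lem}

\begin{proof}
If $m\in\cC$ take $a=0$, and if $m\in\{7,11,13,15\}$ take $a=1$. So assume
that $m\ge18$. By a formula of Liouville (see \cite[Ch.~17]{Wi}), a positive
integer $M$ prime to $3$ has exactly $12\sigma(M)$ representations as
$|\alpha|^2+|\beta|^2$ with $\alpha,\beta\in\ZZ[\omega]$, where $\sigma(M)$ is
the sum of the divisors of $M$. Take $M=3m+2$. No norm is congruent to $2$
modulo~$3$, so \eqref{eq:cores} gives
$$\sum_{a+b=m}c(a)c(b)=\sigma(M)/3>m.$$
Suppose that $m$ is even. Since $2$ is prime in $\ZZ[\omega]$, the terms with
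$a,b$ odd come from the pairs with $\alpha,\beta\in2\ZZ[\omega]$. There are
none unless $4\mid M$, and then they contribute $\sigma(M/4)/3$. In that case
the terms with $a,b$ even still contribute at least $(M+M/2)/3>m$.

As $c(4)=2$, the terms with $a=4$ or $b=4$ contribute at most $4c(m-4)$. By
unique factorisation in $\ZZ[\omega]$ we have $c(j)\le\prod(e+1)$, the product
being over the exact prime power divisors $\ell^e$ of $3j+1$ with
$\ell\equiv1\pmod3$. Here $e+1\le2^e\le\ell^{3e/8}$, because $2^8<7^3$. Hence
$4c(m-4)\le4(3m)^{3/8}<m$, and a suitable pair $(a,b)$ remains.
\end{proof}

By a \emph{fibre} of a function we always mean a non-empty one.

\begin{lem}   \label{lem:vector}
 There is a function $v:\{1,\ldots,n\}\to\FF_q$ with sum zero whose fibres
 have sizes in $\cC\smallsetminus\{4\}$, no size occurring more than twice.
\end{lem}

\begin{proof}
If $q\nmid n$, write $n=a+b$ as in Lemma~\ref{lem:two}, and let $v$ take the
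value $b$ on $a$ points and the value $-a$ on the other $b$ points. If $q=2$
divides $n$, choose $a$ and $b$ even, and let $v$ be the characteristic
function of a set of size $a$.

If $q\ge5$ divides $n$, write $n-2=a+b$ as in Lemma~\ref{lem:two}, with
$a\le b$. Then $b\ge5$. There are $\gamma,\delta\in\FF_q\smallsetminus\{0,1\}$
with $\gamma+\delta=-a$, and for $a=1$ we take $\gamma=\delta=-1/2$. Let $v$
take the value $1$ on $a$ points, the value $0$ on $b$ points, and the values
$\gamma,\delta$ on the last two points.

Finally, let $q=3$ divide $n$. It is enough to write $n$ as a sum of three
multiples of $3$ in $\cC$, not all equal. We have $15=0+6+9$, so let $n\ge18$.
By \eqref{eq:cores}, the numbers
$$9i^2,\qquad 9i(i+1)+6,\qquad 9i(i+1)+12\qquad(i\ge0)$$
lie in $\cC$. Indeed, the corresponding values of $3m+1$ are the norms
$$1+27i^2,\qquad\frac{7^2+27(2i+1)^2}4,\qquad\frac{11^2+27(2i+1)^2}4.$$
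Write $n=9M+n_1+n_2$ with $M\ge0$ and $n_1,n_2\in\{6,12\}$. By the three
squares theorem, $4M+2=(2i)^2+(2j+1)^2+(2l+1)^2$ for some $i,j,l\ge0$. Then
$$n=9i^2+\bigl(9j(j+1)+n_1\bigr)+\bigl(9l(l+1)+n_2\bigr),$$
and only the first summand is divisible by $9$.
\end{proof}

Fix such a function $v$, and let $Y_v\le\fA_n$ be the direct product of the
alternating groups on its fibres. Since $3,7\notin\cC$, no fibre has size $3$,
$4$ or $7$. So $Y_v$ is a direct product of non-abelian simple groups, and it
has a character of $3$-defect zero. As $n\notin\cC$, the function $v$ is not
constant, and its image $\bar v\in D$ is non-zero. A permutation that
stabilises the line $k\bar v$ of $k\otimes D$ sends $v$ to $\alpha v+\beta$
with $\alpha\in k^\times$ and $\beta\in k$, so it permutes the fibres. At most
two fibres have the same size, and therefore
\begin{equation}   \label{eq:stab}
 \text{$Y_v$ is normal of $2$-power index in the stabiliser of $k\bar v$ in
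 $\fA_n$.}
\end{equation}

The next lemma will allow us to handle non-split extensions.

\begin{lem}   \label{lem:coh}
 Put $m=n$ if $q\nmid n$, and $m=n-1$ otherwise. Let $L^0$ be a central
 extension of the subgroup $\fA_m$ of $\fA_n$. Then $H^i(L^0,D)=0$ for
 $i\le2$.
\end{lem}

\begin{proof}
As $q\nmid m$, the permutation module $\FF_q^m$ for $\fA_m$ is the direct sum
of $\FF_q$ and the restriction of $D$. By Shapiro's lemma,
$$\dim H^i(\fA_m,D)=\dim H^i(\fA_{m-1},\FF_q)-\dim H^i(\fA_m,\FF_q).$$
Both alternating groups are perfect. Their Schur multipliers have the same
$q$-part, because $m\ne8$ and $(m,q)\ne(6,3)$. So $H^i(\fA_m,D)=0$ for
$i\le2$. If $Z$ is the kernel of $L^0\to\fA_m$, then each $H^j(Z,D)$ is a
direct sum of copies of $D$. The claim now follows from the
Lyndon--Hochschild--Serre spectral sequence.
\end{proof}

\subsection{The other modules}

Here we count eigenvectors, as is usual in the study of regular orbits (see,
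for example, \cite{FOS}). Since only certain elements of order~$3$ have to be
avoided, there are no exceptions.

\begin{prop}   \label{prop:line}
 Let $L$ be quasi-simple with $L/\bZ(L)=\fA_n$, let $k$ be a finite field of
 characteristic $q$, and let $W$ be an absolutely irreducible $kL$-module of
 dimension $d>1$ that is not the natural module. Then some line of $W$ is
 stabilised by no non-trivial $3$-element of $\fA_n$ that moves at most
 $3w(n)$ points.
\end{prop}

\begin{proof}
We may assume that $W$ is faithful. Taking powers, we need only consider
products of $w$ disjoint $3$-cycles with $1\le w\le w(n)$.
\smallskip

(1) For $g\in\fA_n$, let $\nu(g)$ be the least codimension of an eigenspace of
a lift of $g$ on $\overline k\otimes W$. Then $\nu(gh)\le\nu(g)+\nu(h)$. If
$g_1,\ldots,g_j$ generate $\fA_n$, their lifts have no common eigenvector, so
$d\le\sum\nu(g_i)$. Let $f(w)$ be the value of $\nu$ on the class of products
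of $w$ disjoint $3$-cycles. These elements generate
$$N_w=\frac{n!}{2\cdot3^w\,w!\,(n-3w)!}$$
subgroups of order $3$. A lift of such an element has a scalar cube, so it has
at most $e=\gcd(3,|k|-1)$ eigenvalues in $k$. It therefore suffices to show
that
\begin{equation}   \label{eq:count}
 \sum_{w=1}^{w(n)}N_w\,e\,|k|^{-f(w)}<1.
\end{equation}
Note that $e|k|^{-f}\le2^{-f}$ for $f\ge2$. If $|k|=2$, then the only
eigenspace in $W$ of an element of order $3$ is its fixed space, which has even
codimension. So in this case we may round $f(w)$ up to an even number in
\eqref{eq:count}. Finally, $\fA_n$ is generated by $\lfloor n/2\rfloor$
$3$-cycles, whence
\begin{equation}   \label{eq:f1}
 f(1)\ge d/\lfloor n/2\rfloor.
\end{equation}

(2) Let $n=7$, so that $w(n)=1$ and $N_1=35$. We take the degrees and fields
of the modules from \cite{Atl,JLPW}. Any $7$-cycle and any $3$-cycle generate
$\fA_7$. So we are done if an element of order $7$ fixes a non-zero vector.
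This is the case if $q=7$, and also if $d=4$, where the Brauer character takes
the values $(1\pm\sqrt{-7})/2$ on these elements. Assume now that $q\ne7$ and
$d\ne4$.

Suppose that $3$ divides $|\bZ(L)|$. A Sylow $3$-subgroup of $L$ is then
extraspecial, so a lift of a $3$-cycle is conjugate to its product with a
scalar of order $3$. Hence $f(1)=2d/3$. Either $d\ge6$ and $|k|\ge4$, or $d=3$
and $|k|\ge25$, and \eqref{eq:count} holds in both cases.

Suppose that $|\bZ(L)|\le2$. If $q=2$, then $d\ge14$. If $q=3$, then $d\ge10$,
or $d=6$ and $|k|\ge9$. If $q\ge5$, then $d\ge8$. By \eqref{eq:f1}, and
rounding when $|k|=2$, the sum in \eqref{eq:count} is at most $35/64$, $35/81$
and $35/125$, respectively.
\smallskip

(3) From now on $n\ge11$. Then
\begin{equation}   \label{eq:dim}
 d\ge(n^2-5n+2)/2,
\end{equation}
unless $n\le15$ and $W$ is a basic spin module, of dimension $2^{(n-3)/2}$.
For $n=11,13,15$ this is read off from \cite{HM}. For $n\ge18$, see \cite{Ja}
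and \cite[Lemma~6.1]{GT} if $L=\fA_n$; for $L=2.\fA_n$ it follows from the
bound $d\ge2^{\lfloor(n-3)/2\rfloor}$ of \cite{KT}.

We claim that $f(1)\ge n-4$. If \eqref{eq:dim} holds, this follows from
\eqref{eq:f1}. Otherwise, take two $3$-cycles that generate $\fA_5$. The
preimage of this subgroup in $2.\fA_n$ is perfect, so it would fix any common
eigenvector of their lifts. This is impossible. For odd $q$ the central
involution acts as $-1$, and for $q=2$ a $3$-cycle $g$ satisfies $g^2+g+1=0$ on
a basic spin module. So $f(1)\ge d/2\ge n-4$.

For $n=11$, the sum in \eqref{eq:count} is now at most $165/2^8$ if $|k|=2$,
and at most $165/3^7$ otherwise. For $n\ge13$, the term with $w=1$ is at most
$\binom n3\,2^{4-n}$. This is less than $1$, and less than $1/16$ when
$n\ge18$. By \eqref{eq:list}, we are left with $n=18,31,38,48$ and $n\ge51$.
\smallskip

(4) We next bound $f(w)$ for $w>1$. For $1\le j,w\le n/3$, we have
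$$f(j)\le\max\{2,\lceil j/w\rceil\}\,f(w).$$
Indeed, if $j\le w$, multiply a product of $w$ disjoint $3$-cycles by the same
product with $w-j$ of its cycles inverted. If $j>w$, cover a set of $j$
disjoint $3$-cycles by $\lceil j/w\rceil$ subsets of size $w$, using no cycle
more than twice, and multiply the corresponding products.

Put $r=\lfloor(n-1)/2\rfloor$ and $s=\lceil r/2\rceil\le(n+1)/4$, and consider
the cycles $(2i-1,2i,2i+1)$ for $1\le i\le r$. Those with $i$ odd are
disjoint, and so are those with $i$ even. The product of the former times the
product of the latter is a $(2r+1)$-cycle, since each factor joins three
cycles of the preceding partial product. Together with a suitable $3$-cycle,
it generates $\fA_n$. Hence
\begin{equation}   \label{eq:fw}
 d\le\bigl(2\max\{2,\lceil s/w\rceil\}+2\bigr)f(w).
\end{equation}
For $n=18$, \eqref{eq:dim} and \eqref{eq:fw} give $f(2)\ge20$, while
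$N_2=371280<2^{19}$. For $n=31,38,48$ they give $f(2)\ge41$, while
$N_2<48^6/36<2^{29}$. So \eqref{eq:count} holds in these four cases.
\smallskip

(5) Let $n\ge51$. If $w\le s/2$, then the factor in \eqref{eq:fw} is at most
$4s/w\le(n+1)/w$, and so $f(w)\ge w(n-6)/2$. As $N_w\le n^{3w}$ and
$n^32^{-(n-6)/2}<1/8$, these terms contribute less than $1/7$ to
\eqref{eq:count}.

If $w>s/2$, then $f(w)\ge d/6\ge n(n-5)/12$. The number $z_j$ of solutions of
$g^3=1$ in $\fS_j$ is at most $j^{2j/3}$. This is clear for $j\le3$. For
$j\ge4$ it follows by induction from $z_j=z_{j-1}+(j-1)(j-2)z_{j-3}$, where
each summand is at most $4^{-2/3}j^{2j/3}$. So the terms with $w>s/2$
contribute at most
$$n^{2n/3}\,2^{-n(n-5)/12}=\bigl(n^8\,2^{5-n}\bigr)^{n/12}<(2/3)^4.$$
This proves \eqref{eq:count}.
\end{proof}

\section{Minimal normal subgroups}   \label{sec:min}

In this section $p$ is an odd prime.

\subsection{The abelian case}

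The following lemma is essentially \cite[Thm~4.2]{INW}. We give the short
argument for odd primes.

\begin{lem}   \label{lem:pgroup}
 Let $H$ act faithfully and irreducibly on a finite vector space $U$, and let
 $1\ne y\in\bO_p(H)$. Then some vector of $U$ is fixed by no conjugate of $y$.
\end{lem}

\begin{proof}
Write $U=U_1\oplus\cdots\oplus U_r$, where $H$ permutes the summands
transitively and the stabiliser of $U_1$ is primitive on $U_1$. Let $Y$ be the
normal closure of $y$. As $|Y|$ is odd, a theorem of Gluck \cite{Gl} provides
a set of summands whose stabiliser in $Y$ fixes every summand. If $y$ moves
some summand, then so do its conjugates, and a vector supported on exactly
this set will do.

Otherwise, it is enough to show that $P=Y/\bC_Y(U_1)$ has a regular orbit on
$U_1$. By primitivity, the characteristic abelian subgroups of $P$ are cyclic
and semiregular on the non-zero vectors. So we may assume that $P$ is not
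abelian. By a theorem of P.~Hall \cite[Satz~III.13.10]{Hu}, its elements of
order $p$ then generate an extraspecial group, of order $p^{2e+1}$ say. There
are $p+p^2+\cdots+p^{2e}<(p+1)^{2e}$ non-central subgroups of order $p$, and
each fixes $|U_1|^{1/p}$ vectors. Since $|U_1|\ge(p+1)^{p^e}$ and
$p^{e-1}(p-1)\ge2e$, these fixed spaces do not cover $U_1$.
\end{proof}

\begin{thm}   \label{thm:ab}
 Let $x\in G$ be non-vanishing and let $N$ be an abelian minimal normal
 subgroup of $G$. If $x_pN\in\bF^*(G/N)$, then $x_p$ centralises $N$.
\end{thm}

\begin{proof}
Let $N$ be a $q$-group, and put $y=x_p$, $X=\bF^*(G/N)$ and $U=\Irr(N)$.
Assume that $y$ acts non-trivially on the irreducible $\FF_qG$-module $U$.
\smallskip

(1) Suppose that $y$ centralises $L/\bZ(L)$ for every component $L$ of $G/N$
that acts non-trivially on $N$. Then $yN$ lies in the product of $\bF(G/N)$
and the components that act trivially. So the image of $y$ in $G/\bC_G(N)$
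lies in the Fitting subgroup, and Lemma~\ref{lem:pgroup} contradicts
\eqref{eq:cliff}.

Hence there is a conjugacy class $L_1,\ldots,L_t$ of components of $G/N$,
acting non-trivially on $N$, such that $y$ does not centralise $E/\bZ(E)$,
where $E=L_1\cdots L_t$. Let $K$ and $Z$ be the preimages in $G$ of $E$ and
$\bZ(E)$. Then
$$K/Z=S_1\times\cdots\times S_t,\qquad S_j=L_j/\bZ(L_j),$$
is a chief factor of $G$. By Proposition~\ref{prop:inner}, $p=3$ and we may
identify each $S_j$ with $\fA_n$, where $n\in\cE$. Moreover, every conjugate
of $y$ acts on $K/Z$ as conjugation by a $3$-element
$(u_1,\ldots,u_t)\ne1$, in which each $u_j$ moves at most $3w(n)$ points.
\smallskip

(2) Write $U$ additively, as a direct sum of irreducible $\FF_qX$-modules. Let
$W$ be one of the summands and let $k=\End_X(W)$, a finite field. As $X$ is
the central product of $\bC_X(E)$ and the $L_j$, we have
$$W=W_0\otimes_kW_1\otimes_k\cdots\otimes_kW_t,$$
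with absolutely irreducible modules $W_0$ for $\bC_X(E)$ and $W_j$ for $L_j$.
We will choose a non-zero pure tensor $w_0\otimes\cdots\otimes w_t$ in each
summand, and let $\la\in U$ be the sum of these. If a conjugate of $y$ fixes
$\la$, then it fixes each of the pure tensors. In the notation of (1), it
follows that
\begin{equation}   \label{eq:lines}
 \text{$u_j$ stabilises the line $kw_j$, for every summand $W$ and
 $1\le j\le t$.}
\end{equation}

Suppose that some $W_j$ with $j\ge1$ is neither trivial nor natural. Since the
$L_j$ are conjugate in $G$, for each $j\ge1$ there is then a summand for which
this happens. In all such factors choose $kw_j$ as in
Proposition~\ref{prop:line}. By (1) and \eqref{eq:lines}, no conjugate of $y$
fixes $\la$, contrary to \eqref{eq:cliff}.
\smallskip

(3) So every $W_j$ with $j\ge1$ is trivial or natural. In particular, $Z$
centralises $N$. Let $v$ be as in Lemma~\ref{lem:vector}, and take
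$w_j=\bar v$ whenever $W_j$ is natural. The other $w_j$ are arbitrary non-zero
vectors. Put $I=G_\la$, and define $J\le K$ by
$$J/Z=Y_v\times\cdots\times Y_v.$$
Then $J\le I$. For each $j$, some summand has $W_j$ natural, so
$(I\cap K)/Z$ lies in the product of the line stabilisers described in
\eqref{eq:stab}. As $J/Z$ is perfect, it equals $\bO^2((I\cap K)/Z)$, and thus
$J\unlhd I$. By \eqref{eq:stab} and \eqref{eq:lines},
\begin{equation}   \label{eq:inner}
 \begin{gathered}
 \text{every conjugate of $y$ that lies in $I$ induces}\\
 \text{a non-trivial inner automorphism on $J/Z$.}
 \end{gathered}
\end{equation}

(4) We claim that $\la$ extends to a linear character of $J$. Since
$6,12\notin\cE$, some fibre of $v$ has size $b\ne6$. Number the points so that
$n$ lies in this fibre. Let $m$ be as in Lemma~\ref{lem:coh}, let $L_j^0$ be
the preimage of $\fA_m$ in $L_j$, and let $K^0$ be the preimage in $G$ of
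$E^0=L_1^0\cdots L_t^0$. Note that $Z\le K^0$.

We have $\bC_N(E)=1$, and $D$ is self-dual. So $N$ is a direct sum of
$E$-modules $V$, each of which restricts to some $L_j$ as a sum of copies
of~$D$. For this $j$, Lemma~\ref{lem:coh} gives $H^i(L_j^0,V)=0$ for $i\le2$.
As $L_j^0\unlhd E^0$, it follows that $H^2(E^0,V)=0$. Thus $K^0$ splits over
$N$. Consequently $Z\cong N\times\bZ(E)$ is abelian, and $\la$ extends to a
linear character of $J^0=J\cap K^0$. Let $\mu$ be the restriction of this
extension to $Z$.

Since $J$ fixes $\la$ and centralises $Z/N$, the map $g\mapsto\mu^g\mu^{-1}$
is a homomorphism $J/Z\to\Irr(Z/N)$. It is trivial because $J/Z$ is perfect.
So $\mu$ is $J$-invariant. The obstruction to extending $\mu$ to $J$ is a
class in $H^2(J/Z,\CC^\times)$ that restricts trivially to $J^0/Z$. This
cohomology group is the direct product of those of the simple factors of
$J/Z$. Each simple factor either lies in $J^0/Z$, or is a group $\fA_b$ that
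meets $J^0/Z$ in $\fA_{b-1}$. In the second case $b=5$ or $b\ge8$. Then
$H^2(\fA_b,\CC^\times)$ has order $2$, and its generator restricts
non-trivially to $\fA_4\le\fA_{b-1}$. Hence the obstruction is trivial, and
$\mu$ extends to $J$.
\smallskip

(5) Let $R=[J,J]\cap Z$. Then $R\unlhd I$, and $R\le\ker\mu$ by (4). Also
$$J/R=Z/R\times B,\qquad\text{where }B=[J,J]/R\unlhd I/R,$$
and $B\cong J/Z$ compatibly with the action of $I$. Choose
$\beta\in\Irr(B)$ of $3$-defect zero, and $\eta\in\Irr(I/R)$ over
$\mu\times\beta$. All irreducible constituents of $\eta_B$ have $3$-defect
zero. By \eqref{eq:inner} and Lemma~\ref{lem:trace}(b), $\eta$ vanishes on
every conjugate of $x$ that lies in $I$. As $\eta$ lies over $\la$, the
character $\eta^G$ is irreducible, and $\eta^G(x)=0$. This is a contradiction.
\end{proof}

\subsection{The non-abelian case}

\begin{thm}   \label{thm:nonab}
 Let $x\in G$ be non-vanishing and let $N$ be a minimal normal subgroup of $G$
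 with $\bC_G(N)=1$. If $x_pN\in\bF^*(G/N)$, then $x_p\in N$.
\end{thm}

\begin{proof}
Let $\Omega$ be the set of simple direct factors of $N$, all isomorphic to
$T$ say. Put $y=x_p$ and assume that $y\notin N$.
\smallskip

(1) Suppose that $y$ acts trivially on $\Omega$. Then it induces a non-inner
automorphism of odd order on some factor. Choose $\theta\in\Irr(T)$ for this
automorphism by Lemma~\ref{lem:outer}. Then $y$ fixes no $G$-conjugate of
$\theta\times\cdots\times\theta$, contrary to \eqref{eq:cliff}.
\smallskip

(2) So $y$ acts non-trivially on $\Omega$. Let $Y$ be the normal subgroup of
$G$ generated by $N$ and the conjugates of $y$. Then $Y/N\le\bF^*(G/N)$. In a
maximal chain of $G$-invariant partitions of $\Omega$, choose consecutive
members $\Sigma$ and $\Pi$, with $\Sigma$ the finer one, such that $Y$ acts
trivially on $\Pi$ but not on $\Sigma$. Then every conjugate of $y$ acts
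non-trivially on $\Sigma$.

For $\Delta\in\Pi$, let $\Sigma_\Delta$ be the set of parts of $\Sigma$
contained in $\Delta$. The stabiliser of $\Delta$ in $G$ induces a primitive
group $P_\Delta$ on $\Sigma_\Delta$, and these groups are permutation
isomorphic for all $\Delta$. The image $Y_\Delta$ of $Y$ in $P_\Delta$ is a
non-trivial normal subgroup. It lies in $\bF^*(P_\Delta)$, which is the socle
of $P_\Delta$.

By \cite[Thms~2--4]{BCLP}, some $1_T\ne\theta\in\Irr(T)$ extends to $\Aut(T)$.
Given subsets $\Gamma_\Delta\subseteq\Sigma_\Delta$, let
$\Gamma\subseteq\Omega$ be the union of all the parts that belong to them. Let
$\la\in\Irr(N)$ have factor $\theta$ at the members of $\Gamma$, and factor
$1_T$ elsewhere. Then $I=G_\la$ is the stabiliser of $\Gamma$. The natural
homomorphism $I\to\Aut(T)\wr\operatorname{Sym}(\Gamma)$ shows that $\la$
extends to some $\tilde\la\in\Irr(I)$. If every $\Gamma_\Delta$ had trivial
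stabiliser in $Y_\Delta$, then no conjugate of $y$ would fix $\la$. So by
\eqref{eq:cliff},
\begin{equation}   \label{eq:noreg}
 \text{$Y_\Delta$ has no regular orbit on the subsets of $\Sigma_\Delta$.}
\end{equation}

(3) An abelian socle is regular on $\Sigma_\Delta$, so by \eqref{eq:noreg} the
socle of $P_\Delta$ is non-abelian. Now $y$ induces a non-trivial inner
automorphism on every non-abelian chief factor of $G$ between $N$ and $Y$. By
Proposition~\ref{prop:inner}, $p=3$ and the socle of $P_\Delta$ is a direct
power of $\fA_n$ with $n\in\cE$.

By Seress \cite{Se}, a primitive group that does not contain the alternating
group has a regular orbit on subsets, with $43$ exceptions. The only
alternating groups that occur as simple factors of the non-abelian socles of
these exceptions are $\fA_5$, $\fA_6$ and $\fA_8$. As $5,6,8\notin\cE$, we
conclude that $|\Sigma_\Delta|=n$ and $Y_\Delta=\fA_n$.
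\smallskip

(4) Let bars denote images in $\operatorname{Sym}(\Sigma)$. The group $\bar Y$
is a subdirect product of the simple groups $Y_\Delta$. Hence
$\bar Y=S_1\times\cdots\times S_t$ with $S_j\cong\fA_n$, and exactly one $S_j$
acts non-trivially on any given $\Sigma_\Delta$. Fix identifications
$S_j=\fA_n$. As $n\ne6$, we may identify each $\Sigma_\Delta$ with
$\{1,\ldots,n\}$ as a set for the corresponding $S_j$.

Write $n=a+b$ as in Lemma~\ref{lem:two}, and take
$\Gamma_\Delta=\{1,\ldots,a\}$ for every $\Delta$. Then
$B=(\fA_a\times\fA_b)^t$ is a perfect normal subgroup of $2$-power index in
$\overline{Y\cap I}$, so $B\unlhd\bar I$. It is a direct product of
non-abelian simple groups, and it has a character $\beta$ of $3$-defect zero.
Let $\eta\in\Irr(\bar I)$ lie over $\beta$. A conjugate of $y$ that lies in
$I$ maps to a non-trivial element of $B$. So by Lemma~\ref{lem:trace}(b),
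$\eta$ vanishes on every conjugate of $x$ that lies in $I$. By the theorems of
Gallagher and Clifford, $(\tilde\la\eta)^G$ is irreducible. It vanishes at
$x$, a contradiction.
\end{proof}

We can now deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorem B]
We show by induction on $|G|$ that $x_p\in\bF^*(G)$ for every odd prime $p$.
Let $N$ be a minimal normal subgroup of $G$. By induction
$x_pN\in\bF^*(G/N)$, so it remains to see that $x_p$ induces an inner
automorphism on $N$. If $N$ is abelian, this is Theorem~\ref{thm:ab}. If $N$
is non-abelian and $\bC_G(N)\ne1$, it follows by induction applied to
$G/\bC_G(N)$. If $\bC_G(N)=1$, it is Theorem~\ref{thm:nonab}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p$ be odd. By Theorem~B, $x_p\in\bF^*(G)$. The group $\bF^*(G)/\bF(G)$ is
the direct product of the simple groups $L/\bZ(L)$, where $L$ runs over the
components of $G$. By Proposition~\ref{prop:inner}, the projection of $x_p$ to
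$L/\bZ(L)$ is trivial unless $p=3$ and $L/\bZ(L)\cong\fA_n$ with $n\in\cE$.
Both assertions follow.
\end{proof}

\end{document}
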